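\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Uniqueness of rate-independent evolutions with dry friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar rate-independent systems in which dry friction is coupled to a quasilinear elliptic operator. For uniformly convex gradient energies with convex lower-order terms we prove that the energetic solution is unique. This holds in every dimension, for measurable coefficients, and without the smoothness of the energy required by the classical theory. For nonconvex energies uniqueness can fail, but we show that it fails for at most countably many constant shifts of a given load. For all other shifts, the energetic solution and the balanced viscosity solution are each unique up to their jump times, and the whole family of viscous approximations converges. The proofs rest on comparison principles that need no viscous term.
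\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An elastic body that is held by dry friction and loaded slowly runs through a succession of equilibria, and its state records the history of the load. Whether this history actually determines the state is a basic question for models of plastic slip, of domain walls, and of phase boundaries.

We address this question for the rate-independent system
\begin{equation}\label{eq:main}
\varphi(x,u)\,\partial R(u_t)-\dv a(x,\nabla u)+g(x,u)\ni f(x,t)\quad\text{in }\Omega\times(0,T),
\end{equation}
with $u=0$ on $\partial\Omega$ and $u(\cdot,0)=u_0$. Here $u$ is scalar, $R=|\cdot|$, the weight $\varphi\ge0$ is the friction threshold, and $f$ is the load. The elastic force comes from a convex density $W$ through $a=\nabla_\xi W$, while the potential of $g$ may be nonconvex. We also consider the viscous regularization
\begin{equation}\label{eq:visc}
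\epsilon\,\nu(x,t)\,u_t+\varphi(x,u)\,\partial R(u_t)-\dv a(x,\nabla u)+g(x,u)\ni f(x,t),
\end{equation}
where $\nu$ is measurable and lies between two positive constants.

Existence for such systems is well developed, see the monograph \cite{MR}. Uniqueness is not, even for convex energies. The basic theorem of Mielke and Theil \cite{MT} covers energies that have convex stable sets, as quadratic ones do, or that are uniformly convex and of class $C^3$ on a Hilbert space. The extensions to state-dependent friction in \cite{BKS,MRo} require comparable smoothness, and the result of Rindler, Schwarzacher, and S\"uli \cite{RSS} concerns a linear principal part. A nonquadratic functional $\int W(\nabla u)$ is in general not of class $C^2$ on $H^1_0$, however smooth $W$ is. To our knowledge, uniqueness for \eqref{eq:main} with a nonlinear $a$ has therefore remained open. The results for doubly nonlinear parabolic equations in \cite{SSS,HL} do not apply, as they use strict monotonicity in $u_t$.

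For nonconvex energies solutions jump, and two notions are in use. \emph{Energetic solutions} are based on global minimality \cite{MT,MR}. \emph{Balanced viscosity} (BV) \emph{solutions} describe the limit $\epsilon\to0$ in \eqref{eq:visc}, see \cite{EM,MZ,MRS16}. Neither is unique in general, and the viscous solutions are known to converge only along subsequences. More is known in special situations. Rossi and Savar\'e \cite{RS} characterize both notions for one degree of freedom and monotone loads, and Feldman, Kim, and Po\v z\'ar \cite{FKP} use comparison to analyze a droplet model under piecewise monotone scalar forcing.

Our starting point is an idea of Courte, Dondl, and Stefanelli \cite{CDS}, who study the pinning of interfaces for \eqref{eq:visc} with $a(x,\xi)=\xi$ and $g=0$. They observe that set-valued friction is compatible with comparison, because it is monotone in $u_t$. A stationary state then serves as a barrier from either side, with friction acting as a force of the favorable sign. Their proof absorbs the dependence on $u$ by an exponential weight, whose rate would here be of order $1/\epsilon$. Courte and Dondl \cite{CD} extend the theory of viscosity solutions to equations without a viscous term, and identify the vanishing-viscosity limit for a nonconvex ordinary differential equation. In the physics literature, order preservation is known as Middleton's no-passing rule \cite{Mid}.

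We use the barrier idea in a way that involves no time scale. Given two solutions $u$ and $v$ and a short interval $[t_0,t_1]$, we first take the frozen state $v(t_0)$ as an upper barrier for $u$. We then take the frozen state $u(t_1)$ as a lower barrier for $v$. The barrier property itself comes from an energy inequality for the running maximum of a solution. Three further ingredients are classical: the comparison of minimizers through their maximum and minimum \cite{Top}, Stampacchia's truncation method \cite{Sta}, and the counting argument by which only countably many level sets fatten under mean curvature flow \cite{ES}.

Section \ref{sec:comp} contains the notions of solution and three comparison principles. In Section \ref{ssec:convex} we deduce uniqueness in the convex case (Theorem \ref{thm:convex}). In Section \ref{ssec:nonconvex} we turn to nonconvex energies and replace $f$ by $f+\sigma$ with $\sigma\in\R$. For all but countably many $\sigma$, the energetic solution is unique (Theorem \ref{thm:energetic}), the BV solution is unique, and the solutions of \eqref{eq:visc} converge to a limit independent of $\nu$ (Theorem \ref{thm:main}). No monotonicity of the load and no nondegeneracy of equilibria is assumed. An example shows that exceptional values of $\sigma$ do occur.

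\section{Comparison for Problems without Viscosity}\label{sec:comp}

Let $\Omega\subset\R^n$, $n\ge1$, be open and bounded, and let $Q\coloneqq\Omega\times(0,T)$. Function spaces refer to $\Omega$ unless stated otherwise, and $\|\cdot\|_r$ is the norm of $L^r$. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum. Loads belong to $C([0,T];L^\infty)$. The nonlinearities are measurable in $x$ and satisfy the following:
\begin{enumerate}[label=A\arabic*)]
\item\label{it:W} $W(x,\cdot)\in C^1(\R^n)$, $W(x,0)=0$, $a(x,0)=0$, and there are $\mu,\Lambda>0$ with
\[
(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')\ge\mu|\xi-\xi'|^2,\qquad |a(x,\xi)-a(x,\xi')|\le\Lambda|\xi-\xi'|.
\]
\item\label{it:g} $g$ and $\varphi\ge0$ are bounded, and Lipschitz in $u$ uniformly in $x$.
\end{enumerate}
Whenever energetic or BV solutions are discussed, we add the usual hypothesis
\begin{enumerate}[label=H)]
\item\label{it:H} $\varphi=\varphi(x)$, $\inf\varphi>0$, and the load belongs to $C^1([0,T];L^\infty)$.
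\end{enumerate}

Set $g^\pm\coloneqq g\pm\varphi$, $\A z\coloneqq-\dv a(x,\nabla z)$, and $\A^\pm z\coloneqq\A z+g^\pm(x,z)$. For $z\in H^1_0$ and $h\in L^\infty$ define
\begin{align*}
E_0(z)&\coloneqq\int_\Omega W(x,\nabla z)\dd x,& E(z)&\coloneqq E_0(z)+\int_\Omega\int_0^{z}g(x,r)\dd r\dd x,\\
\E_h(z)&\coloneqq E(z)-\int_\Omega hz\dd x,& J_h(z)&\coloneqq\E_h(z)+\int_\Omega\int_0^z\varphi(x,r)\dd r\dd x,
\end{align*}
and extend these functionals by $+\infty$. They are lower semicontinuous on $L^2$ and coercive on $H^1_0$. Under \ref{it:H} we put $\Rc(z)\coloneqq\int_\Omega\varphi|z|\dd x$, and $\Var$ denotes the variation with respect to $\Rc$. We will use the inequalities
\begin{align}
E_0(b+\phi)-E_0(b)-\langle\A b,\phi\rangle&\ge\tfrac\mu2\|\nabla\phi\|_2^2,\label{eq:convex}\\
K\|\phi\|_2^2&\le\tfrac\mu4\|\nabla\phi\|_2^2+C_K\|\phi\|_1^2,\label{eq:ehrling}\\
E(z\vee z')+E(z\wedge z')&\le E(z)+E(z').\label{eq:submod}
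\end{align}
The second one is Ehrling's lemma and holds for every $K>0$. The third one is an equality for our $E$. All assumptions are preserved under $(u,f)\mapsto(-u,-f)$, which exchanges the roles of $\A^+$ and $\A^-$. Hence, every upper bound below has a \emph{mirror version}.

\begin{definition}[Stability]
A function $z\in H^1_0$ is \emph{stable} for $h\in L^\infty$ if $\A^-z\le h\le\A^+z$. Its \emph{excess} is
\[
\ex(h,z)\coloneqq\big\|(h-\A^+z)_++(\A^-z-h)_+\big\|_2
\]
if $z\in H^1_0$ and $\A z\in L^2$, and $+\infty$ otherwise. Under \ref{it:H}, $z$ is \emph{globally stable} for $h$ if $E(z)<\infty$ and $\E_h(z)\le\E_h(z')+\Rc(z'-z)$ for all $z'$.
\end{definition}

In these terms, \eqref{eq:main} says that $u(t)$ is stable for $f(t)$, that $\A^+u=f$ where $u_t>0$, and that $\A^-u=f$ where $u_t<0$. A \emph{Lipschitz solution} is a function $u\in W^{1,\infty}(0,T;H^1_0)$ satisfying this almost everywhere. By continuity, it is stable at every time.

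\begin{definition}[Energetic Solutions]
Assume \ref{it:H}. A function $u\colon[0,T]\to L^1$ of bounded variation is an \emph{energetic solution} if $u(t)$ is globally stable for $f(t)$ for all $t$ and, for all $t<t'$,
\[
\E_{f(t')}(u(t'))+\Var(u;[t,t'])=\E_{f(t)}(u(t))-\int_t^{t'}\!\!\int_\Omega f_t\,u\dd x\dd r.
\]
\end{definition}

To resolve jumps we use \emph{curves}, that is, continuous maps $(\st,\su)\colon[0,S]\to[0,T]\times L^2$ with $\st$ nondecreasing and onto. The \emph{trace} of a curve is $u(t)\coloneqq\su(\min\st^{-1}(t))$.

\begin{definition}[Slip Curves]
A curve is a \emph{slip curve} for $f$ if $\su\in W^{1,1}(0,S;L^2)$, if $\int_0^S\|\A\su\|_2\|\su'\|_2\dd s<\infty$ (the integrand being zero where $\su'(s)=0$), and if almost everywhere in $\Omega\times(0,S)$
\begin{equation}\label{eq:slip}
\su'>0\ \Longrightarrow\ \A^+\su\le f(\st),\qquad \su'<0\ \Longrightarrow\ \A^-\su\ge f(\st).
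\end{equation}
\end{definition}

Only the direction of motion is prescribed here. Lipschitz solutions of \eqref{eq:main} are slip curves with $\st(s)=s$. So are solutions of \eqref{eq:visc}, which we always take in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1_0)$.

\begin{definition}[BV Solutions]\label{def:bv}
Assume \ref{it:H}. Given a curve, let $\ex(s)\coloneqq\ex(f(\st(s)),\su(s))$ and $G\coloneqq\{\ex>0\}$. The set $G$ is relatively open, since stability is a closed condition. We call $(\st,\su)$ a \emph{BV curve} for $f$ if
\begin{enumerate}[label=(\roman*)]
\item $\st$ and $\su\colon[0,S]\to L^1$ are $1$-Lipschitz, and $\su$ is bounded in $H^1_0$,
\item on $G$, the map $\st$ is locally constant and $\su$ is locally Lipschitz in $L^2$,
\item for all $s<s'$,
\begin{multline*}
\E_{f(\st(s'))}(\su(s'))+\Var(\su;[s,s'])+\int_{G\cap[s,s']}\ex\,\|\su'\|_2\dd r\\
=\E_{f(\st(s))}(\su(s))-\int_s^{s'}\!\!\int_\Omega f_t(\st)\,\st'\,\su\dd x\dd r.
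\end{multline*}
\end{enumerate}
A function $u$ is a \emph{BV solution} if there is a BV curve with $u(0)=\su(0)$ and $u(t)\in\su(\st^{-1}(t))$ for all $t$.
\end{definition}

Up to the normalization in (i), BV curves are the parametrized solutions of \cite[Section 4]{MRS16} for the $L^2$-viscosity. It is shown there that every BV solution in the intrinsic sense arises from such a curve.

\subsection{Running maxima}

The first lemma bounds the energy of the upper envelope of a slip curve. The point is that the envelope grows only where the curve moves upward, and there the direction of the friction force is known.

\begin{lemma}[Energy of the running maximum]\label{lem:record}
Let $(\st,\su)$ be a slip curve for $f$, let $s_0<s_1$ and $k\ge0$, and let $\psi\in H^1_0$ satisfy $\su(s_0)\le\psi+k$. Set
\[
Z(x,s)\coloneqq\psi(x)\vee\max_{s_0\le r\le s}\big(\su(x,r)-k\big).
\]
Then $Z\in W^{1,1}(s_0,s_1;L^2)$, $Z'\ge0$, and
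\[
E_0(Z(s_1))\le E_0(\psi)+\int_{s_0}^{s_1}\!\!\int_\Omega\big(f(\st)-g^+(x,Z+k)\big)Z'\dd x\dd s.
\]
\end{lemma}

\begin{proof}
For almost every $x$ the function $\su(x,\cdot)$ is absolutely continuous. So is $Z(x,\cdot)$, with $0\le Z'\le|\su'|$, and it is locally constant where $Z>\su-k$. Almost everywhere on $\{Z'>0\}$ we thus have $Z=\su-k$ and $\su'=Z'>0$. By \eqref{eq:slip}, it suffices to prove
\begin{equation}\label{eq:record}
E_0(Z(s_1))\le E_0(\psi)+\int_{s_0}^{s_1}\!\!\int_\Omega\xi\,Z'\dd x\dd s,\qquad\xi\coloneqq\A\su.
\end{equation}
This inequality is unchanged if we parametrize by arclength in $L^2$. We may therefore assume that $\su$ is $1$-Lipschitz in $L^2$ and that $\xi\in L^1(s_0,s_1;L^2)$. Extend $\xi$ by zero.

For $0<\theta<\tau$ let $r_0\coloneqq s_0$ and $r_i\coloneqq s_0+\theta+(i-1)\tau$ for $i\ge1$, and let $r_N$ be the last of these points in $[s_0,s_1]$. Put $\xi^\tau\coloneqq\xi(r_i)$ on $(r_{i-1},r_i]$. The mean over $\theta$ of $\|\xi^\tau-\xi\|_{L^1(s_0,s_1;L^2)}$ is at most $\sup_{0<\rho<\tau}\|\xi(\cdot+\rho)-\xi\|_{L^1(\R;L^2)}$. Hence, we can choose $\theta=\theta(\tau)$ such that $\su(r_i)\in H^1_0$ and $\xi(r_i)=\A\su(r_i)\in L^2$ for $1\le i\le N$, and such that $\xi^\tau\to\xi$ in $L^1(s_0,s_1;L^2)$ as $\tau\to0$.

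Define $Z_0\coloneqq\psi$ and $Z_i\coloneqq Z_{i-1}+d_i$, where
\[
d_i\coloneqq(\su(r_i)-Z_{i-1}-k)_+\in H^1_0.
\]
We have $\nabla Z_i=\nabla\su(r_i)$ on $\{d_i>0\}$ and $\nabla d_i=0$ elsewhere. Convexity gives
\[
E_0(Z_i)-E_0(Z_{i-1})\le\int_\Omega a(x,\nabla Z_i)\cdot\nabla d_i\dd x=\int_\Omega\xi(r_i)\,d_i\dd x.
\]
Let $Z^\tau$ be the piecewise affine interpolant of the $Z_i$, constant after $r_N$. Summation yields $E_0(Z_N)\le E_0(\psi)+\iint\xi^\tau(Z^\tau)'$.

Since $Z_{i-1}\ge\su(r_{i-1})-k$, we have $0\le d_i\le|\su(r_i)-\su(r_{i-1})|$. Thus, $(Z^\tau)'$ is bounded in $L^\infty(s_0,s_1;L^2)$. Moreover, $\psi\le Z^\tau\le Z(s_1)$, and $Z^\tau(x,\cdot)\to Z(x,\cdot)$ uniformly for almost every $x$. It follows that $Z_N\to Z(s_1)$ in $L^2$ and that $(Z^\tau)'\to Z'$ weakly-$*$. Lower semicontinuity of $E_0$ proves \eqref{eq:record}.
\end{proof}

For solutions defined by an energy balance we use a substitute that involves no derivatives.

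\begin{lemma}\label{lem:step}
Assume \emph{\ref{it:H}}. Let $z,z',\psi$ have finite energy, let $z\le\psi$, and suppose that
\begin{equation}\label{eq:stephyp}
\E_{h_0}(z')+\Rc(z'-z)\le\E_{h_0}(z'\wedge\psi)+\Rc(z'\wedge\psi-z)+e
\end{equation}
for some $h_0\in L^\infty$ and $e\ge0$. Then $J_h(z'\vee\psi)\le J_h(\psi)+e$ for all $h\ge h_0$ in $L^\infty$.
\end{lemma}

\begin{proof}
As $z\le\psi$, we have $|z'-z|=|z'\wedge\psi-z|+(z'-\psi)_+$. By \eqref{eq:submod} and \eqref{eq:stephyp},
\[
J_{h_0}(z'\vee\psi)-J_{h_0}(\psi)\le\E_{h_0}(z')-\E_{h_0}(z'\wedge\psi)+\Rc((z'-\psi)_+)\le e.
\]
The left-hand side does not increase if $h_0$ is replaced by $h$, because $z'\vee\psi\ge\psi$.
\end{proof}

\begin{proposition}[Increasing chains]\label{prop:chain}
Let $(\st,\su)$ be a slip curve or a BV curve for $f$. Let $h\in L^\infty$ satisfy $f(\st(s))\le h$ for $s\in[s_0,s_1]$, and let $\psi\in H^1_0$ satisfy $\su(s_0)\le\psi$. Then, for every $\eta>0$, there are $\psi=Z_0\le Z_1\le\dots\le Z_N$ in $H^1_0$ such that $\su(s_1)\le Z_N$ and, for all $i$,
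\[
\|Z_i-Z_{i-1}\|_1\le\eta,\qquad J_h(Z_i)\le J_h(\psi)+\eta.
\]
\end{proposition}

\begin{proof}
For a slip curve, Lemma \ref{lem:record} with $k=0$ gives $J_h(Z(s))\le J_h(\psi)$ for all $s\in[s_0,s_1]$. As $Z$ is continuous in $L^1$, it suffices to sample it finely.

Now consider a BV curve and fix $\tau>0$. Suppose that the chain has been built up to a parameter $s<s_1$, with last member $Z\ge\su(s)$. We extend it in one of two ways.

\emph{Case 1: $s\notin G$.} Let $s'\coloneqq\min\{s+\tau,s_1\}$, $z\coloneqq\su(s)$, $z'\coloneqq\su(s')$, and $h_0\coloneqq f(\st(s))$. Definition \ref{def:bv} implies
\[
\E_{h_0}(z')+\Rc(z'-z)\le\E_{h_0}(z)+C(s'-s)^2.
\]
Since $z$ is stable and $g$ is Lipschitz, \eqref{eq:convex} and \eqref{eq:ehrling} give
\[
\E_{h_0}(z)\le\E_{h_0}(z+\phi)+\Rc(\phi)+C\|\phi\|_1^2\quad\text{for all }\phi\in H^1_0.
\]
Take $\phi=z'\wedge Z-z$, for which $|\phi|\le|z'-z|$. Lemma \ref{lem:step} yields $J_h(z'\vee Z)\le J_h(Z)+C\tau(s'-s)$. Also $\|z'\vee Z-Z\|_1\le\tau$. We append $z'\vee Z$ and move to $s'$.

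\emph{Case 2: $s\in G$.} Let $s'$ be the first point of $(s,s_1]\setminus G$, or $s_1$ if there is none. Put $F\coloneqq f(\st)-\A\su-g(x,\su)$, so that $\ex=\|(|F|-\varphi)_+\|_2$. At almost every point of $(s,s')$ where $\su'\ne0$, we have $\ex<\infty$, and both $\su$ and $E_0(\su)$ are differentiable. By convexity, the derivative of $E_0(\su)$ at such a point is $\int_\Omega\A\su\,\su'$. Differentiating the energy balance, we get
\[
\int_\Omega F\su'\dd x=\Rc(\su')+\ex\,\|\su'\|_2\ge\int_\Omega(\varphi\vee|F|)\,|\su'|\dd x.
\]
Hence, $F\su'=(\varphi\vee|F|)|\su'|$ almost everywhere, which implies \eqref{eq:slip}. As $\|\A\su\|_2\le C+\ex$, Lemma \ref{lem:record} applies on $[s,r]$ for every $r<s'$.

The running maximum $Z(r)$ started from $Z$ is therefore continuous, nondecreasing, and satisfies $J_h(Z(r))\le J_h(Z)$. As $r\uparrow s'$, it converges in $L^2$ to a function above $\su(s')$ that obeys the same bound. We append a fine sample, including this limit, and move to $s'$.

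Case 2 is followed by Case 1 unless $s_1$ has been reached, so the construction terminates. The total error is at most $C\tau(s_1-s_0)$, and we choose $\tau$ small.
\end{proof}

Applying the proposition and its mirror version with a constant $h$, we see that $\su(s)$ lies between two functions whose $H^1_0$-norms are controlled. By the Sobolev inequality there is $r>2$ such that every slip curve or BV curve starting at $u_0\in H^1_0$ satisfies
\begin{equation}\label{eq:apriori}
\sup_s\|\su(s)\|_r\le C,
\end{equation}
where $C$ depends on the load only through $\sup_t\|f(t)\|_\infty$.

\subsection{Comparison Principles}

We begin with energetic solutions, for which the two-barrier argument takes its simplest form. The proof of Lemma \ref{lem:step} used no property of $E$ other than \eqref{eq:submod}, and the same is true here.

\begin{theorem}[Comparison Principle I]\label{thm:comp1}
Assume \emph{\ref{it:H}}, and let $E\colon L^1\to(-\infty,\infty]$ be any functional satisfying \eqref{eq:submod}. Let $u$ and $v$ be energetic solutions for loads $f$ and $\tilde f$ with $\tilde f\ge f+2\delta$, $\delta>0$. If $u(0)\le v(0)$, then $u(t)\le v(t)$ for all $t$.
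\end{theorem}

\begin{proof}
\emph{Step 1: Barriers.} Let $b$ be globally stable for $h$, let $f\le h-\delta$ on $[t_0,t_1]$, and let $u(t_0)\le b$. We claim that $u(t_1)\le b$.

Take a partition $(r_i)_{i=0}^N$ of $[t_0,t_1]$ of mesh $\tau$, and set $Z_0\coloneqq b$ and $Z_i\coloneqq Z_{i-1}\vee u(r_i)$. The energy balance and the global stability of $u(r_{i-1})$ give \eqref{eq:stephyp} with
\[
z=u(r_{i-1}),\quad z'=u(r_i),\quad\psi=Z_{i-1},\quad h_0=f(r_{i-1}),
\]
and $e=C\tau\Var(u;[r_{i-1},r_i])$. Summing the conclusions of Lemma \ref{lem:step}, we obtain $J_{h-\delta}(Z_N)\le J_{h-\delta}(b)+C\tau$. On the other hand, $J_h(Z_N)\ge J_h(b)$ by the global stability of $b$. Therefore,
\[
\delta\|(u(t_1)-b)_+\|_1\le\delta\|Z_N-b\|_1\le C\tau,
\]
and the claim follows as $\tau\to0$.

\emph{Step 2: Alternation.} Let $[t_0,t_1]$ be so short that both loads oscillate by at most $\delta$ in $L^\infty$ on it, and assume $u(t_0)\le v(t_0)$. Step 1 with $b=v(t_0)$ and $h=\tilde f(t_0)$ gives $u(t_1)\le v(t_0)$. Now apply the mirror version of Step 1 to $v$, with $b=u(t_1)$ and $h=f(t_1)$. It gives $v(t_1)\ge u(t_1)$. Any time is reached after finitely many such steps.
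\end{proof}

Viscous solutions are only approximately stable. The following notion allows us to treat them together with BV solutions.

\begin{definition}[Quasistatic Sequences]
Fix $u_0\in H^1_0$. A sequence of curves starting at $u_0$, with traces $u_j$, is \emph{quasistatic} for $f$ if there are loads $f_j\to f$ in $C([0,T];L^\infty)$ such that the $j$-th curve is a slip curve or a BV curve for $f_j$, and $\ex(f_j(\cdot),u_j(\cdot))\to0$ in measure on $(0,T)$.
\end{definition}

Subsequences of quasistatic sequences are quasistatic. For sequences in $L^2$ we write $z_j\preceq b_j$ if $z_j\le b_j+\phi_j$ for all large $j$, with $\phi_j\ge0$ and $\phi_j\to0$ in $H^1_0$.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $h\in L^\infty$ and $\delta>0$. Let $(\st_j,\su_j)$ be slip curves or BV curves whose loads satisfy $f_j(\st_j)\le h-\delta$ on $[s_j,s_j']$. Let $(b_j)$ be bounded in $H^1_0$, with $\A b_j\in L^2$ and $\zeta_j\coloneqq(h-\A^+b_j)_+\to0$ in $L^2$. If $\su_j(s_j)\preceq b_j$, then $\su_j(s_j')\preceq b_j$.
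\end{lemma}

\begin{proof}
Let $\su_j(s_j)\le b_j+\phi_j$ as above. Apply Proposition \ref{prop:chain} with $h-\delta$ in place of $h$, with $\psi=b_j+\phi_j$, and with $\eta=1/j$. Every member of the chain has the form $b_j+\phi$ with $\phi\ge0$, and
\[
J_{h-\delta}(b_j+\phi)-J_{h-\delta}(b_j)\le J_{h-\delta}(b_j+\phi_j)-J_{h-\delta}(b_j)+1/j\to0.
\]
Let $K$ be the Lipschitz constant of $g^+$. By \eqref{eq:convex}, the left-hand side is at least
\[
\tfrac\mu2\|\nabla\phi\|_2^2+\delta\|\phi\|_1-\tfrac K2\|\phi\|_2^2-\|\zeta_j\|_2\|\phi\|_2.
\]
Young's inequality and \eqref{eq:ehrling} provide $C_0>0$ and $\kappa_j\to0$ such that, along the whole chain,
\[
\tfrac\mu4\|\nabla\phi\|_2^2+\|\phi\|_1\big(\delta-C_0\|\phi\|_1\big)\le\kappa_j.
\]
For large $j$ this excludes $\|\phi\|_1\in[\frac\delta{4C_0},\frac\delta{2C_0}]$. The norm $\|\phi\|_1$ starts below this interval and moves in steps of at most $1/j$, so it stays below. The last member of the chain thus satisfies $\frac\mu4\|\nabla\phi\|_2^2\le\kappa_j$.
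\end{proof}

\begin{theorem}[Comparison Principle II]\label{thm:comp2}
Let $u_0$ be stable for $f(0)$ and let $\sigma<\sigma'$. If $(u_j)$ and $(v_j)$ are the traces of quasistatic sequences for $f+\sigma$ and $f+\sigma'$, respectively, then $(u_j-v_j)_+\to0$ in $L^2(Q)$.
\end{theorem}

\begin{proof}
It suffices to find, within any subsequence, a further one along which the claim holds. We may thus assume that both excesses tend to zero at every point of a set $\mathcal T\subset(0,T)$ of full measure. For $t\in\mathcal T$, the functions $\A u_j(t)$ and $\A v_j(t)$ are bounded in $L^2$ for large $j$. Hence, $u_j(t)$ and $v_j(t)$ are bounded in $H^1_0$.

At least one of $\sigma'$ and $-\sigma$ is positive. By symmetry, assume $\sigma'>0$, and put $3\delta\coloneqq\min\{\sigma',\sigma'-\sigma\}$. For large $j$, the approximating loads are within $\delta$ of their limits. Given $t\in\mathcal T$, choose $0=t_0<t_1<\dots<t_N=t$ with $t_k\in\mathcal T$ for $k\ge1$, such that $f$ oscillates by at most $\delta$ on each $[t_k,t_{k+1}]$.

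\emph{Step 1: The first interval.} On $[0,t_1]$ the load of $v_j$ is at least $f(0)+\delta$, and $\A^-u_0\le f(0)$. The mirror version of Lemma \ref{lem:barrier} with $b_j=u_0$ gives $u_0\preceq v_j(t_1)$. The load of $u_j$ on this interval is at most $h-\delta$, where $h\coloneqq f(t_1)+\sigma'$. Lemma \ref{lem:barrier} with $b_j=v_j(t_1)$ now gives $u_j(t_1)\preceq v_j(t_1)$.

\emph{Step 2: Alternation.} Assume $u_j(t_k)\preceq v_j(t_k)$ for some $1\le k<N$. Lemma \ref{lem:barrier} with $b_j=v_j(t_k)$ and $h=f(t_k)+\sigma'$ yields $u_j(t_{k+1})\preceq v_j(t_k)$. Apply its mirror version to the curves of $v_j$, with $b_j=u_j(t_{k+1})$ and $h=f(t_{k+1})+\sigma$. We obtain $u_j(t_{k+1})\preceq v_j(t_{k+1})$.

By induction, $(u_j(t)-v_j(t))_+\to0$ in $L^2$ for every $t\in\mathcal T$. We conclude by \eqref{eq:apriori} and dominated convergence.
\end{proof}

Both principles require a gap between the loads. In the convex case the gap can be removed. We ask that
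\begin{enumerate}[label=C)]
\item\label{it:C} $g^+(x,\cdot)$ and $g^-(x,\cdot)$ are nondecreasing.
\end{enumerate}
Without a gap, each barrier is violated by an amount proportional to the time step. The next lemma shows that the constant is small if the violation takes place on a small set.

\begin{lemma}\label{lem:sup}
Assume \emph{\ref{it:C}}. Let $u$ be a Lipschitz solution for $f$, let $I=[t,t+\tau]$, and let $\bar u\coloneqq\max_{s\in I}u(s)$. Let $b\in H^1_0$ with $\A b\in L^\infty$ and $k,e\ge0$ satisfy $u(t)\le b+k$ and $f(s)\le\A^+b+e$ for all $s\in I$. Then
\[
\bar u\le b+k+C(n,\mu)\,e\,|\{\bar u>b+k\}|^{2/n}.
\]
\end{lemma}\begin{proof}
For $\ell\ge k$ put $\phi_\ell\coloneqq(\bar u-b-\ell)_+$ and $A_\ell\coloneqq\{\phi_\ell>0\}$. Apply Lemma \ref{lem:record} with $\psi=b$ and with $\ell$ in place of $k$. Since $Z+\ell\ge b$, condition \ref{it:C} gives $f-g^+(x,Z+\ell)\le\A b+e$. Thus,
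\[
E_0(b+\phi_\ell)\le E_0(b)+\int_\Omega(\A b+e)\phi_\ell\dd x,
\]
and \eqref{eq:convex} shows that $\frac\mu2\|\nabla\phi_\ell\|_2^2\le e\|\phi_\ell\|_1$.

The Sobolev and H\"older inequalities give $\|\phi_\ell\|_1\le C|A_\ell|^{1/2+1/n}\|\nabla\phi_\ell\|_2$. Hence, $y(\ell)\coloneqq\|\phi_\ell\|_1$ satisfies
\[
y\le Ce\,|A_\ell|^{1+2/n}=Ce\,(-y')^{1+2/n}\quad\text{for almost every }\ell\ge k,
\]
and the first inequality also holds at $\ell=k$. Integrating, we find that $y$ vanishes for $\ell\ge k+Ce|A_k|^{2/n}$.
\end{proof}

The same truncation argument shows that $z\in H^1_0$ is bounded if $\A z\in L^\infty$. In particular, stable states are bounded.

\begin{theorem}[Comparison Principle III]\label{thm:comp3}
Assume \emph{\ref{it:C}}. Let $f\le\tilde f$ be Lipschitz maps from $[0,T]$ to $L^\infty$, and let $u$ and $v$ be Lipschitz solutions for $f$ and $\tilde f$. Then $M(t)\coloneqq\|(u(t)-v(t))_+\|_\infty$ is nonincreasing.
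\end{theorem}

\begin{proof}
Let $w\coloneqq u-v$, and let $L$ be a Lipschitz constant of both loads. Lemma \ref{lem:sup} and its mirror version, with $b=u(t)$, $k=0$, and $e=L\tau$, show that $u$ is Lipschitz in time with values in $L^\infty$. The same holds for $v$. Let $C_1$ be a common constant. In particular, $M$ is Lipschitz.

\emph{Step 1: Growth requires a plateau.} Set
\[
m(t,\tau)\coloneqq|\{w(t)>M(t)-2C_1\tau\}|.
\]
Apply Lemma \ref{lem:sup} to $u$ with $b=v(t)$, $k=M(t)$, and $e=L\tau$. The set appearing there has measure at most $m(t,\tau)$, so that
\[
u(t+\tau)\le v(t)+k',\qquad k'\coloneqq M(t)+CL\tau\,m(t,\tau)^{2/n}.
\]
Next apply the mirror version to $v$, with $b=u(t+\tau)$, the shift $k'$, and $e=L\tau$. On the set where $\min_{[t,t+\tau]}v<u(t+\tau)-k'$ we again have $w(t)>M(t)-2C_1\tau$. It follows that
\[
M(t+\tau)\le M(t)+2CL\tau\,m(t,\tau)^{2/n}.
\]
Let $D(t)\coloneqq\{w(t)=M(t)\}$. Sending $\tau\to0$, we obtain $M'(t)\le2CL|D(t)|^{2/n}$ wherever $M$ is differentiable.

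\emph{Step 2: A plateau cannot rise.} Fix $t\in(0,T)$ at which $M$ is differentiable, $u$ and $v$ are differentiable in $H^1_0$, and both inclusions hold almost everywhere in $\Omega$. Suppose that $M'(t)>0$. Then $M(t)>0$, and $|D(t)|>0$ by Step 1. On $D(t)$ we have $w(t+\tau)-w(t)\le M(t+\tau)-M(t)$ for both signs of $\tau$. Dropping $t$ from the notation, we infer that
\begin{equation}\label{eq:plateau}
w_t=M'\quad\text{almost everywhere on }D.
\end{equation}

We claim that $\A u\le\A v$ almost everywhere on $\{w>0\}\cap\{w_t>0\}$. Indeed, at such a point $u_t>0$ or $v_t<0$. In the first case,
\[
\A u=f-g^+(x,u)\le\tilde f-g^+(x,v)\le\A v.
\]
In the second case, $\A v=\tilde f-g^-(x,v)\ge f-g^-(x,u)\ge\A u$.

For $0<\rho<M$ define
\[
\zeta\coloneqq\min\{(w_t)_+,M'\},\qquad\chi_\rho\coloneqq\rho^{-1}(w-M+\rho)_+.
\]
Both functions belong to $H^1_0\cap L^\infty$, and $0\le\chi_\rho\le1$. By the claim,
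\[
\int_\Omega\big(a(x,\nabla u)-a(x,\nabla v)\big)\cdot\nabla(\zeta^2\chi_\rho)\dd x\le0.
\]
The integrand vanishes outside $\{\chi_\rho>0\}$, and on this set $\nabla w=\rho\nabla\chi_\rho$. By \ref{it:W},
\[
\mu\int_\Omega\zeta^2|\nabla\chi_\rho|^2\dd x\le2\Lambda\int_\Omega\zeta|\nabla\chi_\rho||\nabla\zeta|\dd x,
\]
and so $\|\zeta\nabla\chi_\rho\|_2\le\frac{2\Lambda}\mu\|\nabla\zeta\|_2$. Therefore, $\zeta\chi_\rho$ is bounded in $H^1_0$.

By \eqref{eq:plateau}, $\zeta\chi_\rho\to M'\mathbf 1_D$ almost everywhere as $\rho\to0$. Hence, $\mathbf 1_D\in H^1_0$. A Sobolev function taking only two values has zero gradient, so Poincar\'e's inequality gives $|D|=0$. This is a contradiction, and $M'\le0$ almost everywhere.
\end{proof}

\section{Application to the uniqueness problem}\label{sec:application}

\subsection{Convex energies}\label{ssec:convex}

We recall a standard fact from \cite{MT} and \cite[Section 3.4]{MR}. Assume \ref{it:H} and let $g(x,\cdot)$ be nondecreasing, so that $E$ is uniformly convex and of class $C^1$ on $H^1_0$. Then every stable initial datum admits an energetic solution, and the energetic solutions are exactly the Lipschitz solutions of \eqref{eq:main}.

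\begin{theorem}[Uniqueness for convex energies]\label{thm:convex}
Assume \emph{\ref{it:W}}, \emph{\ref{it:g}}, and \emph{\ref{it:C}}, and let $f\colon[0,T]\to L^\infty$ be Lipschitz. Any two Lipschitz solutions of \eqref{eq:main} satisfy
\[
\|(u(t)-v(t))_+\|_\infty\le\|(u(0)-v(0))_+\|_\infty\quad\text{for all }t\in[0,T].
\]
In particular, if \emph{\ref{it:H}} holds and $g(x,\cdot)$ is nondecreasing, there is exactly one energetic solution for every stable initial datum.
\end{theorem}

\begin{proof}
The estimate is Theorem \ref{thm:comp3} with $\tilde f=f$. For the last statement, note that \ref{it:C} holds and use the fact recalled above.
\end{proof}

\subsection{The nonconvex case}\label{ssec:nonconvex}

We first treat energetic solutions. The initial datum has to be globally stable for $f(0)+\sigma$. If $u_0$ minimizes $\E_{f(0)}$, for instance, this holds whenever $|\sigma|\le\inf\varphi$.

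\begin{theorem}[Generic uniqueness of energetic solutions]\label{thm:energetic}
Assume \emph{\ref{it:H}}, let $E\colon L^1\to(-\infty,\infty]$ satisfy \eqref{eq:submod}, and fix $u_0$. For all but countably many $\sigma\in\R$, any two energetic solutions with load $f+\sigma$ and initial datum $u_0$ coincide outside their jump times.
\end{theorem}

\begin{proof}
Call $\sigma$ exceptional if there are two solutions $u,\tilde u$ that differ on a subset of $Q$ of positive measure. Choose one such pair for each exceptional $\sigma$, and associate with it the nonempty open interval with endpoints $\int_Qu\wedge\tilde u$ and $\int_Qu\vee\tilde u$. By Theorem \ref{thm:comp1}, these intervals are pairwise disjoint. Hence, there are at most countably many of them. For any other $\sigma$, two solutions agree at almost every time, and thus at every common point of continuity.
\end{proof}

This applies, for example, to the $p$-Dirichlet energy, to the total variation, and to fractional Sobolev energies, each with an arbitrary nonconvex potential added.

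We return to \ref{it:W}, \ref{it:g} and check that viscous solutions fit into our framework.

\begin{proposition}[Viscous solutions are quasistatic]\label{prop:visc}
Let $\epsilon_j\to0$ and $f_j\to f$ in $C([0,T];L^\infty)$. Let $u_j$ solve \eqref{eq:visc} with parameter $\epsilon_j$, load $f_j$, and initial datum $u_0\in H^1_0$. Then $\epsilon_j\partial_tu_j\to0$ in $L^2(Q)$, and $(u_j)$ is quasistatic for $f$.
\end{proposition}

\begin{proof}
Test \eqref{eq:visc} with $\partial_tu_j$ and use the chain rule for convex functionals \cite[Lemme 3.3]{Bre}. As $E$ is bounded below, we get
\[
c\,\epsilon_j\|\partial_tu_j\|^2_{L^2(Q)}\le C+\int_Qf_j\,\partial_tu_j\dd x\dd t.
\]
Given $\delta>0$, choose $\hat f\in C^1([0,T];L^\infty)$ with $|f_j-\hat f|\le\delta$ for large $j$. Integration by parts in time and \eqref{eq:apriori} give $\int_Q\hat f\,\partial_tu_j\le C_\delta$. Therefore, $X_j\coloneqq\|\epsilon_j\partial_tu_j\|_{L^2(Q)}$ satisfies
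\[
cX_j^2\le C_\delta\,\epsilon_j+C\delta X_j.
\]
Since $\delta$ is arbitrary, $X_j\to0$. Finally, $u_j$ is a slip curve, and the equation gives $\ex(f_j(t),u_j(t))\le C\epsilon_j\|\partial_tu_j(t)\|_2$ for almost every $t$.
\end{proof}

For $\nu=1$, loads in $C^1([0,T];L^\infty)$, and $u_0\in H^1_0$, solutions of \eqref{eq:visc} exist by \cite{MRS13}. Approximating $f$ by such loads, we see that every load admits a quasistatic sequence.

\begin{theorem}[Generic uniqueness of the quasistatic limit]\label{thm:main}
Assume \emph{\ref{it:W}} and \emph{\ref{it:g}}. Let $f\in C([0,T];L^\infty)$ and let $u_0$ be stable for $f(0)$. There is an at most countable set $\Sigma\subset\R$ such that, for every $\sigma\notin\Sigma$, the traces of all quasistatic sequences for $f+\sigma$ converge in $L^2(Q)$ to one and the same function $u^\sigma$. In particular, the following hold for the load $f+\sigma$ and the initial datum $u_0$.
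\begin{enumerate}[label=\rm(\roman*)]
\item For every $\nu$, any family $(u_\epsilon)$ of solutions of \eqref{eq:visc} converges to $u^\sigma$ in $L^2(0,T;H^1_0)$ as $\epsilon\to0$.
\item Under \emph{\ref{it:H}}, every BV solution equals $u^\sigma$ at almost every time. Any two BV solutions coincide outside their jump times.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of those $\sigma$ for which there are two quasistatic sequences for $f+\sigma$ whose traces satisfy $\|u_j-\tilde u_j\|_{L^1(Q)}\not\to0$. Choose one such pair for each $\sigma\in\Sigma$. By \eqref{eq:apriori}, we may pass to a subsequence such that
\[
m_-(\sigma)\coloneqq\lim_{j\to\infty}\int_Qu_j\wedge\tilde u_j\;<\;\lim_{j\to\infty}\int_Qu_j\vee\tilde u_j\eqqcolon m_+(\sigma).
\]
Let $\sigma<\sigma'$ belong to $\Sigma$. Applying Theorem \ref{thm:comp2} to each of the four combinations of the chosen sequences, we find $m_+(\sigma)\le m_-(\sigma')$. The intervals $(m_-(\sigma),m_+(\sigma))$ are thus disjoint, and $\Sigma$ is at most countable.

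Let $\sigma\notin\Sigma$. Any two subsequences of a quasistatic sequence are quasistatic, so the distance of their traces in $L^1(Q)$ tends to zero. Hence, the traces form a Cauchy sequence in $L^1(Q)$. By the definition of $\Sigma$, the limit $u^\sigma$ does not depend on the sequence. By \eqref{eq:apriori}, the convergence also holds in $L^2(Q)$.

Ad (i): Proposition \ref{prop:visc} gives $u_\epsilon\to u^\sigma$ in $L^2(Q)$. It also shows that $\A u_\epsilon$ stays bounded in $L^2(Q)$ as $\epsilon\to0$. Consequently,
\[
\mu\|\nabla(u_\epsilon-u_{\epsilon'})\|^2_{L^2(Q)}\le\int_Q(\A u_\epsilon-\A u_{\epsilon'})(u_\epsilon-u_{\epsilon'})\to0\quad\text{as }\epsilon,\epsilon'\to0.
\]

Ad (ii): Consider a BV curve belonging to a BV solution $u$. For all but countably many $t$, the set $\st^{-1}(t)$ is a single point. This point lies outside $G$, since $\st$ is locally constant on $G$. For these $t$, the trace equals $u(t)$ and is stable. The constant sequence formed by the curve is therefore quasistatic, and $u=u^\sigma$ almost everywhere. The last assertion follows as in Theorem \ref{thm:energetic}.
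\end{proof}

\begin{remark}
Exceptional shifts cannot be excluded. Let $\Omega$ be a ball, let $\A=-\Delta$, and let $\lambda_1$ and $e_1$ be the first Dirichlet eigenvalue and eigenfunction, with $0\le e_1\le1$. Take $\varphi=1$, $u_0=0$, and $g(r)=-\lambda_1\max\{-1,\min\{r,1\}\}$. Let $f=f(t)\in[0,1]$ be smooth, with $f(0)=0$ and $f=1$ on $[T/2,T]$. Then $u=\theta(t)e_1$ solves \eqref{eq:main} for every nondecreasing Lipschitz function $\theta$ with values in $[0,1]$ that vanishes on $[0,T/2]$. Since $E$ is convex, all these functions are both energetic and BV solutions. Thus, $\sigma=0$ is exceptional in Theorems \ref{thm:energetic} and \ref{thm:main}.
\end{remark}

\begin{remark}
In Theorem \ref{thm:main}(i) the friction may depend on the state and may vanish. The result therefore covers the localized obstacles of \cite{CDS} on a bounded domain, under loads that are merely continuous in time. For $\varphi=0$ it gives the convergence of singularly perturbed gradient flows. The finite-dimensional results on that problem in \cite{Zan,AR} assume that critical points are transversal or isolated.
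\end{remark}

We end with the limits of these results. The unknown must be scalar, since all proofs use its order. We do not claim uniqueness of the path followed during a jump, nor that the energetic and the BV solution agree. Finally, Theorem \ref{thm:convex} uses both bounds in \ref{it:W}. For the $p$-Laplacian with $p\ne2$ we obtain only the generic statement of Theorem \ref{thm:energetic}, and we do not know whether exceptional shifts occur there when $g=0$.

\end{document}
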